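\documentclass[11pt]{article}
\usepackage[margin=.8in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,bm,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assume}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\one{\bm 1}
\def\ind{\mathbbm 1}
\def\oP{o_{\mathbb P}}
\def\tod{\xrightarrow{(d)}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the limit theorems for the $\ell_r$-Levy-Grothendieck problem and $r\to p$ norms of Levy matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

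\begin{document}
\maketitle

\begin{abstract}
For an $n\times n$ matrix $A_n$, let $M_r(A_n)$ and $\|A_n\|_{r\to p}$ be the maxima of $\bm x^\top A_n\bm x$ and $\|A_n\bm x\|_p$ over the unit $\ell_r$-ball. Ramanan and Xie found the limit laws of both quantities for symmetric matrices with i.i.d.\ heavy-tailed entries of index $\alpha\in(0,2)$. Depending on the parameters, the limit is Fr\'echet, a power of a stable law, or stable. We give a short proof of all of their limit theorems that treats the two problems together. The main step is to bound the optimal value from below by combining diagonal blocks with random signs. This matches their row-sum upper bound at the scale of the fluctuations, and replaces their analysis of test vectors from the nonlinear power method. The proof needs no optimality conditions, no concentration inequalities and no theorem from random matrix theory. By a separate argument, we also extend the range of $\alpha$ in the theorem for entries with nonzero mean.
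\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).} {\small Primary: 60B20; Secondary: 60E07, 15A60.}

\section{Introduction}

\subsection{Motivation and Context}

Let $A$ be a real symmetric $n\times n$ matrix and let $1\le r,p\le\infty$. The $\ell_r$-Grothendieck problem and the $r\to p$ norm problem ask, respectively, for the values of
\[
M_r(A)\coloneqq\max_{\|\bm x\|_r\le1}\bm x^\top A\bm x
\qquad\text{and}\qquad
\|A\|_{r\to p}\coloneqq\max_{\|\bm x\|_r\le1}\|A\bm x\|_p .
\]
For $r=p=2$ these are eigenvalue problems. When $A$ has zero diagonal, $M_\infty(A)$ is the ground state energy of the spin glass with couplings $A$. In general neither value has a closed form. For heavy-tailed random matrices, however, Ramanan and Xie \cite{RX} showed that in a wide range of parameters both are governed by a very simple statistic: the largest entry, or a sum of powers of the entries. This suggests a question.

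\medskip
\noindent\textbf{Q.} Can the two optimal values be compared with these statistics directly, by elementary inequalities that serve for both problems?
\medskip

We show that they can. Section \ref{ss:prior} reviews earlier work, Section \ref{ss:summary} explains what is simplified, and Section \ref{ss:notation} fixes notation.

\subsection{Discussion of Related Prior Work}\label{ss:prior}

For light-tailed i.i.d.\ entries, Lata{\l}a and Strzelecka \cite{LS} gave two-sided bounds on the expected $r\to p$ norm. Chen and Sen \cite{CS} found the first-order asymptotics of $M_r$ for Gaussian matrices. Dhara, Mukherjee and Ramanan \cite{DMR} proved Gaussian fluctuations for nonnegative matrices, extending a spectral theorem of F\"uredi and Koml\'os \cite{FK}. For heavy-tailed entries, the Fr\'echet limit of the top eigenvalue is due to Soshnikov \cite{Sos}; see also \cite{ABP}. Chen, Kim and Sen \cite{CKS} identified the limiting free energy of the Levy spin glass with symmetrically distributed couplings and $\alpha<1$, and remarked that their analysis also gives the ground state energy.

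The limit theorems for general $r$ and $p$ are those of \cite{RX}, and we know of no other proof of them. There, the Fr\'echet limits are derived from the stationarity equations of the maximizers and a structural lemma of \cite{Sos}. For the other limits, the small entries are controlled by Bernstein's inequality, the norm bound of Bandeira and van Handel \cite{BvH}, and Talagrand's inequality. The hardest case is that of a nonzero mean. Its lower bound uses test vectors suggested by Boyd's power method \cite{Boyd}, and requires estimates of seven remainder terms and of the norms of these vectors.

\subsection{Summary of Results and Open Problems}\label{ss:summary}

We reprove the eight theorems and the corollary of \cite[Section 2]{RX} in their full parameter ranges. There are three simplifications.
\begin{enumerate}
\item For $p<r$ and $1/q=1/p-1/r$, the $q$-th power of the optimal value is superadditive over disjoint diagonal blocks, whatever the entries outside the blocks are (Lemma \ref{l:det}(b)). We take one $2\times2$ block for each very large entry and one block for all remaining indices. The large entries and the mean then contribute separately, and there are no cross terms to estimate.
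\item One count of closed walks of fixed length bounds the small entries in every regime (Lemma \ref{l:small}). This replaces all the concentration and random matrix inequalities.
\item The same decomposition of the matrix gives the Fr\'echet limits in a few lines, with no study of the maximizers.
\end{enumerate}
Apart from textbook inequalities, the only results quoted in this proof are the classical limit laws for maxima and sums of i.i.d.\ variables.

Several ingredients are borrowed, although we prove each of them. From \cite{RX} we keep the row-sum bound (their Lemma 4.2, an extension of Schur's test), the passage through the spectral norm (their Lemma 4.7), and the use of two truncation levels with the resulting sparsity (their Lemmas 4.9 and 5.1, in the spirit of \cite{Sos}). That the diagonal part of an operator has smaller norm goes back to Tong \cite{Tong}, and averaging over signs is the standard way to see it; compare \cite[Proposition 1.c.8]{LT}. The walk count is Wigner's moment method; see \cite{Male} for its use with truncated heavy-tailed matrices.

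We also prove one new result. For a nonzero mean, the stable limit persists for all $\alpha<\min\{2,q\}$ above the threshold at which it appears (Theorem \ref{t:ext}). This covers part of the range left open in \cite{RX}. Our method does not determine the fluctuations when $q\le\alpha<2$.

\subsection{Common Notation}\label{ss:notation}

We write $[n]=\{1,\dots,n\}$, $\one$ for the all-ones vector, $J=\one\one^\top$, and $p^*$ for the H\"older conjugate of $p$. We use the conventions $1/\infty=0$ and $0^0=1$. The principal submatrix of $V$ on $I\subseteq[n]$ is $V_I$. Events hold \emph{with high probability} (whp) if their probabilities tend to $1$, and $Z_n=\oP(k_n)$ means that $Z_n/k_n\to0$ in probability. Constants never depend on $n$.

\section{Main results}

\subsection{Assumption on the random matrix}

The following assumption is in force throughout.

\begin{assume}
The matrix $A=A_n=(a_{ij})_{i,j\in[n]}$ is symmetric. The entries $(a_{ij})_{i\le j}$ are independent copies of a fixed random variable $X$ with $\bar F(x)\coloneqq\P(|X|>x)=x^{-\alpha}L(x)$, where $\alpha\in(0,2)$ and $L$ is slowly varying at infinity.
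\end{assume}

Let $b_n\coloneqq\inf\{x\ge0:\bar F(x)\le 2/(n(n+1))\}$. Since $L(x)=x^{o(1)}$, we have $b_n=n^{2/\alpha+o(1)}$. We use two classical limit laws \cite[Sections VIII.8 and XIII.6]{Feller}. First, $a_*\coloneqq\max_{i,j}|a_{ij}|$ satisfies
\begin{equation}\label{e:max}
\P(a_*\le b_nx)\to\exp(-x^{-\alpha}),\qquad x>0 .
\end{equation}
Second, for $\alpha<q<\infty$, the sum $S_n\coloneqq\sum_{i\ne j}|a_{ij}|^q=2\sum_{i<j}|a_{ij}|^q$ satisfies
\begin{equation}\label{e:sum}
b_n^{-q}S_n\tod Y_{\alpha/q}.
\end{equation}
Here $Y_\beta$, for $0<\beta<1$, is the positive $\beta$-stable variable with $\E e^{-\lambda Y_\beta}=\exp(-\Gamma(1-\beta)(2\lambda)^\beta)$.

\subsection{The Levy-Grothendieck problem and the \texorpdfstring{$r\to p$}{r-to-p} operator norm}

From now on, $\Phi$ denotes either $\|\cdot\|_{r\to p}$ or $M_r$. \emph{When $\Phi=M_r$, we set $p=r^*$.} Define
\[
\gamma\coloneqq\frac1p-\frac1r,\qquad
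\gamma'\coloneqq\frac1{\min\{2,p\}}-\frac1{\max\{2,r\}},\qquad
q\coloneqq\begin{cases}1/\gamma,&\gamma>0,\\ \infty,&\gamma\le0.\end{cases}
\]

\begin{theorem}[{\cite[Theorems 2.5 and 2.10]{RX}}]\label{t:frechet}
Suppose $\gamma\le0$. Let $c=1$ if $\Phi=\|\cdot\|_{r\to p}$, and $c=2^{1-2/r}$ if $\Phi=M_r$. Then
\[
\P\big(\Phi(A_n)\le c\,b_nx\big)\to\exp(-x^{-\alpha}),\qquad x>0.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorems 2.6, 2.7, 2.11 and 2.12]{RX}}]\label{t:stable}
Suppose $\gamma>0$. If $\alpha<2/(1+\gamma)$, or if $\E X=0$ and $\alpha<1/\gamma$, then
\[
b_n^{-1}\Phi(A_n)\tod (Y_{\alpha\gamma})^\gamma .
\]
\end{theorem}

Above the threshold $2/(1+\gamma)$, a nonzero mean determines the leading order, and the large entries determine the fluctuations.

\begin{theorem}[{\cite[Theorems 2.8 and 2.13]{RX}}]\label{t:mean}
Suppose $\gamma>0$ and $\E X=0$. Fix $\mu\ne0$, with $\mu>0$ if $\Phi=M_r$, and set $c_n\coloneqq n^{\gamma-q}b_n^q$. If
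\begin{equation}\label{e:range}
\frac2{1+\gamma}<\alpha<\frac{2-\gamma}{1+\gamma(\gamma'-\gamma)},
\end{equation}
then
\[
c_n^{-1}\big(\Phi(\mu J+A_n)-|\mu|n^{1+\gamma}\big)\tod\gamma|\mu|^{1-q}\,Y_{\alpha\gamma}.
\]
\end{theorem}

\begin{corollary}[{\cite[Corollary 2.9]{RX}}]\label{c:ground}
If $\alpha<1$, then $b_n^{-1}\max_{\bm x\in\{-1,1\}^n}\bm x^\top A_n\bm x\tod Y_\alpha$.
\end{corollary}

\begin{remark}
For $\Phi=M_r$ with $r>2$ we have $\gamma=\gamma'=1-2/r$. The thresholds $2/(1+\gamma)$, $1/\gamma$ and $2-\gamma$ are then $r/(r-1)$, $r/(r-2)$ and $(r+2)/r$, as in \cite{RX}. The hypothesis $\E X=0$ is not displayed in \cite[Theorem 2.13]{RX}, but it is used in the proof there. It is needed because shifting $X$ changes $\mu$. Theorem \ref{t:mean} also allows $p=1$ or $r=\infty$, which are excluded there.
\end{remark}

The last result is new, and is not used in proving the others.

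\begin{theorem}\label{t:ext}
Theorem \ref{t:mean} remains true with \eqref{e:range} replaced by $2/(1+\gamma)<\alpha<\min\{2,1/\gamma\}$.
\end{theorem}

\subsection{Organization of the rest of the paper}

Section \ref{s:aux} contains three lemmas. From them we deduce Theorem \ref{t:frechet} in Section \ref{s:frechet}, and Theorems \ref{t:stable} and \ref{t:mean} and Corollary \ref{c:ground} in Section \ref{s:stable}. This completes the proof of the results of \cite{RX}. Section \ref{s:ext} proves the extension.

\section{Auxiliary results}\label{s:aux}

\subsection{Deterministic upper and lower bounds}

Call a pair $(\bm x,\bm y)$ \emph{admissible} if $\|\bm x\|_r\le1$ and $\|\bm y\|_{p^*}\le1$, and in addition $\bm x=\bm y$ when $\Phi=M_r$. By duality, $\Phi(V)$ is the maximum of $\bm y^\top V\bm x$ over admissible pairs. Hence $\Phi\ge0$ and
\begin{equation}\label{e:lip}
|\Phi(V+W)-\Phi(V)|\le\|W\|_{r\to p}.
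\end{equation}
Note that $1/r+1/p^*=1-\gamma$. So, if $V$ is $k\times k$, normalizing a sign vector gives
\begin{equation}\label{e:test}
\Phi(V)\ge k^{\gamma-1}\bm\sigma^\top V\bm\sigma,\qquad\bm\sigma\in\{-1,1\}^k .
\end{equation}
For $n\times n$ matrices, the usual comparisons between $\ell_p$-norms give
\begin{equation}\label{e:compare}
\|J\|_{r\to p}=n^{1+\gamma},\qquad\|W\|_{r\to p}\le n^{\gamma'}\|W\|_{2\to2}.
\end{equation}
Here $\gamma\le\gamma'\le\max\{\gamma,1/2\}$, since $\gamma'=\gamma$ if $p\le2\le r$, and $\gamma\le\gamma'\le1/2$ otherwise.

\begin{lemma}\label{l:det}
Let $V=(v_{ij})$ be a symmetric $n\times n$ matrix.
\begin{enumerate}
\item[(a)] If $d_i\coloneqq\sum_j|v_{ij}|$, then $\Phi(V)\le\|V\|_{r\to p}\le\|\bm d\|_q$.
\item[(b)] If $\gamma>0$ and $I_1,\dots,I_k\subseteq[n]$ are disjoint, then $\Phi(V)^q\ge\sum_l\Phi(V_{I_l})^q$, where $\Phi(V_\varnothing)\coloneqq0$.
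\end{enumerate}
\end{lemma}

\begin{proof}
Since $\|V\|_{r\to p}\le\|V\|_{r\to r}$ for $p\ge r$, we may assume $\gamma\ge0$. By H\"older's inequality and its equality case, every nonnegative vector $\bm z$ satisfies
\begin{equation}\label{e:holder}
\|\bm z\|_q=\max\Big\{\sum_iz_iu_i^{1-\gamma}:\ \bm u\text{ a probability vector}\Big\}.
\end{equation}

(a) Given $\|\bm x\|_r,\|\bm y\|_{p^*}\le1$, choose probability vectors $\bm u,\bm w$ with $|x_j|\le u_j^{1/r}$ and $|y_i|\le w_i^{1/p^*}$. Choose $\theta\in[0,1]$ with $\theta(1-\gamma)=1/r$. The weighted AM--GM inequality gives $|x_jy_i|\le\theta u_j^{1-\gamma}+(1-\theta)w_i^{1-\gamma}$. Hence, by symmetry and \eqref{e:holder},
\[
\bm y^\top V\bm x\le\theta\sum_jd_ju_j^{1-\gamma}+(1-\theta)\sum_id_iw_i^{1-\gamma}\le\|\bm d\|_q .
\]

(b) Let $(\bm x^l,\bm y^l)$ be an optimal admissible pair for $V_{I_l}$, extended by zero to $[n]$. Let $\bm u$ be a probability vector on $[k]$, and let $\sigma_1,\dots,\sigma_k$ be independent uniform signs. Since the $I_l$ are disjoint, the pair
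\[
\bm x=\sum_l\sigma_lu_l^{1/r}\bm x^l,\qquad\bm y=\sum_l\sigma_lu_l^{1/p^*}\bm y^l
\]
is admissible. The cross terms in $\bm y^\top V\bm x$ have mean zero, so $\Phi(V)\ge\E[\bm y^\top V\bm x]=\sum_lu_l^{1-\gamma}\Phi(V_{I_l})$. Now maximize over $\bm u$ and use \eqref{e:holder}.
\end{proof}

\subsection{The structure of the large terms}

Fix $\eps>0$, sufficiently small in terms of $\alpha,r,p$, and set
\[
t\coloneqq n^{(1+2\eps)/\alpha},\qquad\tau\coloneqq n^{(2-\eps)/\alpha},\qquad K\coloneqq\lceil1/\eps\rceil .
\]
Then $\max\{t,n\}\le\tau=o(b_n)$. Let $m\coloneqq\E X$ if $\alpha>1$, and $m\coloneqq0$ otherwise. Define $H=(h_{ij})$ and $R$ by
\begin{equation}\label{e:split}
h_{ij}\coloneqq a_{ij}\ind(|a_{ij}|>t),\qquad A=mJ+H+R .
\end{equation}
Call an entry $a_{ij}$ \emph{giant} if $|a_{ij}|>\tau$.

\begin{lemma}\label{l:sparse}
Whp, $H$ has zero diagonal, each row of $H$ has at most $K$ nonzero entries, and each giant entry is the only nonzero entry in its row of $H$. In particular, the pairs $\{i,j\}$ carrying giant entries are disjoint two-element sets.
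\end{lemma}

\begin{proof}
We have $n\bar F(t)\le n^{-2\eps+o(1)}$ and $n^2\bar F(\tau)=n^{\eps+o(1)}$. By the union bound, the three properties fail with probabilities at most $n\bar F(t)$, $n(n\bar F(t))^K$ and $n^3\bar F(t)\bar F(\tau)$. All three tend to $0$.
\end{proof}

\subsection{Estimating the small terms}

As $x\to\infty$,
\begin{equation}\label{e:mom}
\begin{aligned}
\E\big[|X|^k\ind(|X|\le x)\big]&\le x^{k-\alpha+o(1)}&&\text{for real }k\ge\alpha,\\
\E\big[|X|^k\ind(|X|>x)\big]&\le x^{k-\alpha+o(1)}&&\text{for }0\le k<\alpha .
\end{aligned}
\end{equation}
Indeed, for $\beta<\alpha$ close to $\alpha$, each integrand is at most $x^{k-\beta}|X|^\beta$, and $\E|X|^\beta<\infty$.

\begin{lemma}\label{l:small}
Whp, $\|R\|_{2\to2}\le n^\eps t$, and hence $\|R\|_{r\to p}\le n^{\gamma'+\eps}t$.
\end{lemma}

\begin{proof}
The upper-triangular entries of $R$ are independent copies of $Z\coloneqq X\ind(|X|\le t)-m$. By \eqref{e:mom} and the choice of $m$, we have $|\E Z^k|\le t^{k-\alpha+o(1)}\le t^k/n$ for $k=1,2$ and large $n$. Since $|Z|\le2t$, it follows that
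\[
|\E Z^k|\le(2t)^k/n\qquad\text{for every integer }k\ge1.
\]
Expand $\tr R^{2K}$ as the sum of $R_{i_1i_2}R_{i_2i_3}\cdots R_{i_{2K}i_1}$ over closed walks. A walk with $v$ distinct vertices uses at least $v-1$ distinct undirected edges. The expectation of its term factors over the distinct edges, so it is at most $(2t)^{2K}n^{1-v}$ in absolute value. There are at most $n^vv^{2K}$ such walks, and $v\le2K$. Therefore
\[
\E\|R\|_{2\to2}^{2K}\le\E\tr R^{2K}\le C_K\,n\,t^{2K}.
\]
Markov's inequality gives $\P(\|R\|_{2\to2}>n^\eps t)\le C_Kn^{1-2K\eps}\to0$. The second claim follows from \eqref{e:compare}.
\end{proof}

Under the hypotheses of Theorem \ref{t:frechet} or Theorem \ref{t:stable}, this implies
\begin{equation}\label{e:reduce}
\|A-H\|_{r\to p}=\oP(b_n).
\end{equation}
Indeed, in both theorems $\gamma<1/\alpha$, because $2/(1+\gamma)\le1/\gamma$ for $0<\gamma\le1$. Thus $\gamma'\le\max\{\gamma,1/2\}<1/\alpha$, and $n^{\gamma'+\eps}t=o(b_n)$ for small $\eps$. Moreover, either $m=0$ or $1+\gamma<2/\alpha$, so $\|mJ\|_{r\to p}=o(b_n)$ by \eqref{e:compare}.

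\section{Proof of Theorem \ref{t:frechet}}\label{s:frechet}

Let $G$ be the matrix obtained from $A$ by keeping only the giant entries. Whp, the conclusion of Lemma \ref{l:sparse} holds and, by \eqref{e:max}, $a_*>\tau$. On this event, Lemma \ref{l:det}(a) with $q=\infty$ gives
\[
\|H-G\|_{r\to p}\le K\tau=o(b_n),\qquad\|G\|_{r\to p}\le a_* .
\]
If $\Phi=M_r$, then $r\le2$. For $\|\bm x\|_r\le1$ and $i\ne j$, the AM--GM inequality yields
\[
2|x_ix_j|\le2^{1-2/r}(|x_i|^r+|x_j|^r)^{2/r}\le2^{1-2/r}(|x_i|^r+|x_j|^r).
\]
Summing over the disjoint giant pairs gives $M_r(G)\le2^{1-2/r}a_*$. If $|a_{ij}|=a_*$, the bounds on $\|G\|_{r\to p}$ and $M_r(G)$ are attained at the basis vector $\bm e_j$ and at $2^{-1/r}(\bm e_i+\sgn(a_{ij})\bm e_j)$, respectively. So $\Phi(G)=c\,a_*$ in both cases. By \eqref{e:lip} and \eqref{e:reduce}, $\Phi(A)=c\,a_*+\oP(b_n)$, and \eqref{e:max} finishes the proof.\qed

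\section{Proofs of Theorem \ref{t:stable} and Theorem \ref{t:mean}}\label{s:stable}

\subsection{Matching upper and lower bounds}

Both theorems follow from one proposition. Let $T\coloneqq\sum_{i,j}|h_{ij}|$.

\begin{proposition}\label{p:main}
Suppose $\gamma>0$, $\alpha<q$ and $\mu\ge0$. If $\mu>0$, suppose also that $n^{q-1}T=\oP(b_n^q)$. Then
\begin{equation}\label{e:main}
\Phi(\mu J+H)^q=\mu^qn^{q+1}+S_n+\oP(b_n^q).
\end{equation}
If moreover $\mu>0$ and $\alpha>2/(1+\gamma)$, then
\begin{equation}\label{e:root}
\Phi(\mu J+H)=\mu n^{1+\gamma}+c_n\big(\gamma\mu^{1-q}\,b_n^{-q}S_n+\oP(1)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Delta\coloneqq\sum_{i,j}|a_{ij}|^q\ind(|a_{ij}|\le\tau)$. By \eqref{e:mom},
\[
\E\Delta\le n^2\tau^{q-\alpha+o(1)}=b_n^q\,n^{-\eps(q/\alpha-1)+o(1)},
\]
so $\Delta=\oP(b_n^q)$. Put $V\coloneqq\mu J+H$ and work on the event of Lemma \ref{l:sparse}.

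\smallskip
\noindent\emph{Step 1: Upper bound.} Let $d_i\coloneqq\sum_j|h_{ij}|$. If row $i$ has a giant entry, then $d_i^q=\sum_j|h_{ij}|^q$. In every other row, $d_i^q\le K^q\sum_j|h_{ij}|^q$. Hence $\sum_id_i^q\le S_n+K^q\Delta$. By Lemma \ref{l:det}(a), this is the required bound when $\mu=0$.

Let $\mu>0$. For each $\delta>0$ there is a constant $C_\delta$ such that
\[
(a+d)^q\le a^q+(1+\delta)^qd^q+C_\delta a^{q-1}d,\qquad a>0,\ d\ge0 .
\]
This is clear if $a\le\delta d$, and follows from the mean value theorem if $d<a/\delta$. So Lemma \ref{l:det}(a) gives
\[
\Phi(V)^q\le\sum_i(\mu n+d_i)^q\le\mu^qn^{q+1}+(1+\delta)^q(S_n+K^q\Delta)+C_\delta(\mu n)^{q-1}T .
\]
As $b_n^{-q}S_n$ is tight and $\delta$ is arbitrary, the upper bound in \eqref{e:main} follows.

\smallskip
\noindent\emph{Step 2: Lower bound.} For a giant pair $\{i,j\}$, apply \eqref{e:test} to $V_{\{i,j\}}$ with $\bm\sigma=(1,\sgn a_{ij})$. Since $\mu J$ is positive semidefinite and $H$ has zero diagonal, $\bm\sigma^\top V_{\{i,j\}}\bm\sigma\ge2|a_{ij}|$. Thus $\Phi(V_{\{i,j\}})^q\ge2|a_{ij}|^q$. Let $I$ be the set of indices that lie in no giant pair. By Lemma \ref{l:det}(b),
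\[
\Phi(V)^q\ge S_n-\Delta+\Phi(V_I)^q .
\]
This suffices when $\mu=0$.

Let $\mu>0$. Each row outside $I$ contributes at least $\tau\ge n$ to $T$, so $|I|^2\ge n^2-2n(n-|I|)\ge n^2-2T$. Hence $\one^\top V_I\one\ge\mu|I|^2-T\ge\mu n^2-(2\mu+1)T$. By \eqref{e:test}, $\gamma\le1$ and Bernoulli's inequality $(1-z)_+^q\ge1-qz$,
\[
\Phi(V_I)^q\ge\Big(n^{\gamma-1}\big(\mu n^2-(2\mu+1)T\big)_+\Big)^q\ge\mu^qn^{q+1}-q(2\mu+1)(\mu n)^{q-1}T .
\]
This proves \eqref{e:main}.

\smallskip
Finally, $\alpha>2/(1+\gamma)$ implies $b_n^q=o(n^{q+1})$. Raising \eqref{e:main} to the power $\gamma$ and using $(1+z)^\gamma=1+\gamma z+o(z)$ as $z\to0$, we obtain \eqref{e:root}.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{t:stable}]
By \eqref{e:main} with $\mu=0$ and \eqref{e:sum}, $b_n^{-1}\Phi(H)\tod(Y_{\alpha\gamma})^\gamma$. By \eqref{e:lip} and \eqref{e:reduce}, the same holds for $\Phi(A)$.
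\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mean}]
We may assume $\mu>0$, since for the operator norm we can replace $(\mu,X)$ by $(-\mu,-X)$. Condition \eqref{e:range} gives $1<\alpha<2-\gamma\le q$, and $A=H+R$ because $m=0$. The upper bound in \eqref{e:range} is equivalent to
\[
\gamma'+1/\alpha<\gamma-q+2q/\alpha .
\]
Therefore $n^{\gamma'+\eps}t=o(c_n)$ for small $\eps$, and Lemma \ref{l:small} gives $\|R\|_{r\to p}=\oP(c_n)$. Next, \eqref{e:mom} gives $\E T\le n^2t^{1-\alpha+o(1)}\le nt$ for large $n$. Since $\gamma\le\gamma'$,
\[
n^{q-1}\E T\le n^{q-\gamma}\,n^{\gamma'}t=o(n^{q-\gamma}c_n)=o(b_n^q).
\]
So \eqref{e:root} holds, and by \eqref{e:lip} it holds with $A$ in place of $H$. Now apply \eqref{e:sum}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ground}]
Take $\Phi=M_\infty$, so that $\gamma=q=1$. By \eqref{e:reduce}, replacing $A$ by $H$ changes the maximum over $\{-1,1\}^n$ by $\oP(b_n)$. Whp $H$ has zero diagonal. Then $\bm x^\top H\bm x$ is affine in each coordinate, so its maximum over $\{-1,1\}^n$ equals $M_\infty(H)$. Apply \eqref{e:main} with $\mu=0$ and \eqref{e:sum}.
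\end{proof}

\section{Proof of Theorem \ref{t:ext}}\label{s:ext}

Beyond the range \eqref{e:range}, we can no longer simply discard $R$. Instead we absorb it into a small fraction of the mean. The tool is an $\ell_s$ version of the second-order eigenvalue expansion used in \cite{FK}. For $\bm z\in\R^n$, let $\langle\bm z\rangle\coloneqq n^{-1}\sum_iz_i$. Products and powers of vectors are taken coordinatewise.

\begin{lemma}\label{l:perturb}
Fix $s\in[2,\infty)$ and let $Q(\bm z)\coloneqq\langle\bm z^2+|\bm z|^s\rangle$. There are constants $\eta,C>0$, depending only on $s$, with the following property. If $W$ is symmetric, $\|W\|_{2\to2}\le\eta$, $\|W\|_{s\to s}\le\eta$ and $\bm z\coloneqq W\one$, then
\[
\|J/n+W\|_{s\to s}\le1+C\big(|\langle\bm z\rangle|+Q(\bm z)\big).
\]
\end{lemma}

\begin{proof}
There is $\kappa\in(0,1)$ such that
\[
\kappa(u^2+|u|^s)\le|1+u|^s-1-su\le\kappa^{-1}(u^2+|u|^s),\qquad u\in\R .
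\]
Indeed, the ratio of the middle expression to $u^2+|u|^s$ is continuous and positive for $u\ne0$, and has positive finite limits at $0$ and $\pm\infty$. Choose $\eta<1$ with $2^s\eta^2/\kappa\le\kappa/2$.

By homogeneity and density, it is enough to test the norm on vectors $\bm x=\one+\bm\xi$ with $\langle\bm\xi\rangle=0$. For these, $\langle|\bm x|^s\rangle\ge1+\kappa Q(\bm\xi)$ and $(J/n+W)\bm x=\one+\bm z+W\bm\xi$. We also have $Q(W\bm\xi)\le\eta^2Q(\bm\xi)$ and, by symmetry of $W$,
\[
s\langle W\bm\xi\rangle=s\langle\bm z\bm\xi\rangle\le\frac\kappa2Q(\bm\xi)+\frac{s^2}{2\kappa}Q(\bm z).
\]
Therefore
\begin{align*}
\langle|\one+\bm z+W\bm\xi|^s\rangle
&\le1+s\langle\bm z\rangle+s\langle W\bm\xi\rangle+2^s\kappa^{-1}\big(Q(\bm z)+Q(W\bm\xi)\big)\\
&\le1+\kappa Q(\bm\xi)+C\big(|\langle\bm z\rangle|+Q(\bm z)\big).
\end{align*}
Divide by $\langle|\bm x|^s\rangle$ and take $s$-th roots.
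\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ext}]
As before, we may assume $\mu>0$, and we have $\alpha>1$ and $m=0$. The proofs of Lemmas \ref{l:sparse} and \ref{l:small} and Proposition \ref{p:main} use nothing about $t$ except that $n^{(1+2\eps)/\alpha}\le t\le\tau$. For small $\eps$ we may therefore take $t\coloneqq n^{1-2\eps}$ in \eqref{e:split}. Put $\rho\coloneqq t^{1-\alpha+\eps}$. Since $c_n=n^{\gamma+(2-\alpha)q/\alpha+o(1)}$ and $q>\alpha$, for small $\eps$ we have
\begin{equation}\label{e:rho}
n^{1+\gamma}\rho=n^{\gamma+2-\alpha+O(\eps)}=o(c_n).
\end{equation}
By \eqref{e:mom}, $\E T=o(n^2\rho)$, so $n^{q-1}T=\oP(b_n^q)$. Thus \eqref{e:root} holds for every fixed positive value of $\mu$.

We claim that, for each fixed $\theta>0$ and either sign,
\begin{equation}\label{e:absorb}
\|\theta J\pm R\|_{r\to p}\le\theta n^{1+\gamma}+\oP(c_n).
\end{equation}
Let $W\coloneqq\pm R/(\theta n)$ and fix $s\in(p,r)$. By H\"older's inequality, the left-hand side of \eqref{e:absorb} is at most $\theta n^{1+\gamma}\|J/n+W\|_{s\to s}$. By symmetry and duality, this last norm is unchanged when $s$ is replaced by $s^*$, so we may assume $s\ge2$.

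We check the hypotheses of Lemma \ref{l:perturb}. Lemma \ref{l:small} gives $\|W\|_{2\to2}=\oP(1)$. Since $|R_{ij}|\le t$ and $e^u\le1+2u$ on $[0,1]$, we have $\E\exp(\sum_j|R_{ij}|/t)\le\exp(2n\E|X|/t)$. Hence
\[
\P\Big(\max_i\sum_j|R_{ij}|>3n\E|X|\Big)\le n\exp(-n^{2\eps}\E|X|)\to0 .
\]
So $\|W\|_{\infty\to\infty}\le3\E|X|/\theta$ whp. The Riesz--Thorin inequality $\|W\|_{s\to s}\le\|W\|_{2\to2}^{2/s}\|W\|_{\infty\to\infty}^{1-2/s}$ now gives $\|W\|_{s\to s}=\oP(1)$.

Next let $\bm z\coloneqq W\one$. By independence, \eqref{e:mom}, $\alpha>1$ and $t\le n$,
\begin{align*}
\theta\,\E|\langle\bm z\rangle|&\le|\E R_{11}|+n^{-1}(2\E R_{11}^2)^{1/2}\le t^{1-\alpha+o(1)},\\
\theta^2\,\E\langle\bm z^2\rangle&\le(\E R_{11})^2+n^{-1}\E R_{11}^2\le t^{1-\alpha+o(1)}.
\end{align*}
Also $\langle|\bm z|^s\rangle\le\|W\|_{\infty\to\infty}^{s-2}\langle\bm z^2\rangle$. Thus $|\langle\bm z\rangle|+Q(\bm z)=\oP(\rho)$, and Lemma \ref{l:perturb} and \eqref{e:rho} prove \eqref{e:absorb}.

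Finally, for $0<\theta<\mu$, inequality \eqref{e:lip} gives
\[
\Phi\big((\mu+\theta)J+H\big)-\|\theta J-R\|_{r\to p}\le\Phi(\mu J+A)\le\Phi\big((\mu-\theta)J+H\big)+\|\theta J+R\|_{r\to p}.
\]
Inserting \eqref{e:root} and \eqref{e:absorb}, we obtain
\[
\gamma(\mu+\theta)^{1-q}\frac{S_n}{b_n^q}-\oP(1)\le\frac{\Phi(\mu J+A)-\mu n^{1+\gamma}}{c_n}\le\gamma(\mu-\theta)^{1-q}\frac{S_n}{b_n^q}+\oP(1).
\]
Since $\theta$ can be taken arbitrarily small, the theorem follows from \eqref{e:sum}.
\end{proof}

\end{document}
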